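# S-matrix bootstrap in 3+1 dimensions: unregularized dual problem and the role of maximal analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dual convex problem of He and Kruczenski bounds the scattering of identical scalars only after a regulator is imposed on the double spectral density. Later dual problems based on fixed-$t$ dispersion relations need no regulator, but they use the full unitarity constraint only for $s\le 12m^2$ and leave a gap with the primal results, which has been attributed to maximal analyticity. Here we prove that the regulator is unnecessary. Once the dual partial waves are allowed to grow with the spin, the dual problem is feasible, attains its minimum and has no duality gap, with unitarity imposed up to any energy, finite or infinite. We then prove that, if unitarity is imposed up to any finite energy and positivity above it, the Mandelstam ansatz and amplitudes with only axiomatic analyticity obey exactly the same bounds on low energy data. It follows that the axiomatic bounds on the quartic coupling improve strictly as this energy grows. We also show that the S-wave of every maximizing sequence converges to the same limit, which saturates unitarity.

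## 1 Introduction and Summary

The S-matrix bootstrap approaches the space of allowed amplitudes from two sides. The primal problem constructs amplitudes from an ansatz with maximal analyticity. For the quartic coupling of a scalar in 3+1 dimensions it gives the numerical maximum $2.6613$ [1]. The dual problem excludes amplitudes. It goes back to the absolute bounds on pion scattering [2, 3] and was revived in two dimensions in [4, 5].

He and Kruczenski [6] constructed the dual of the 3+1 dimensional problem from the Mandelstam representation, in terms of dual partial waves $k_\ell(s)$. They found it to be weakly infeasible and cured this by bounding the double spectral density with a regulator $M_{\rm reg}$. Their bounds therefore hold for the regularized problem, and the unregularized answer is read off from a numerical plateau. They also left open whether extremal amplitudes can fail to saturate unitarity.

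Guerrieri and Sever [7] then obtained bounds without a regulator from fixed-$t$ dispersion relations, with an upper bound close to $2.73$. Their dual problem is feasible only if the nonlinear unitarity constraint is restricted to $s\le12$. They asked whether the gap with the primal can be reduced and what maximal analyticity would change. The restriction persists in later applications, as reviewed in [8], where equations valid at all energies are derived at the price of involving the amplitude at imaginary energies. The most recent map of the allowed region [9] still has a gap and attributes it to the different analyticity assumptions. For positivity bounds alone, numerical agreement between the two sets of assumptions was noticed in [10].

In this work we impose unitarity for $s\le\Lambda$ and positivity for $s>\Lambda$. We call $P_\Lambda$ the supremum of a linear functional of the low energy data over the Mandelstam ansatz, with no regulator. The problem of [6] corresponds to $\Lambda=\infty$. We prove three results.

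**I.** *For every $4<\Lambda\le\infty$ the unregularized dual problem (3.5) is feasible, its minimum is attained, and this minimum equals $P_\Lambda$.*

**II.** *For every finite $\Lambda$, each dual solution also bounds all the axiomatic amplitudes defined in section 2.2. Hence the supremum over these amplitudes is exactly $P_\Lambda$.*

**III.** *Let the functional be $\pm F(s_0,t_0)$ at a point of the Mandelstam triangle. Then $P_\Lambda$ is strictly decreasing in $\Lambda$. For each $\Lambda\le\infty$, the S-wave of every maximizing sequence converges to the same limit, which saturates unitarity at almost every $s<\Lambda$.*

Thus the restriction $s\le12$ can be lifted within axiomatic analyticity, and lifting it gives strictly better bounds on the quartic coupling.

Result I rests on a strictly feasible point in a suitable norm. This is Slater's condition, whose role in the conformal bootstrap is discussed in [11]. Result II is the main step. We rescale the Mandelstam variables by a factor $\tau$, prove the dual sum rule for small $\tau$, and continue analytically to $\tau=1$. The idea of continuing in a scale factor is borrowed from polynomial approximation on star-shaped domains [12].

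All results are analytic, and we do not compute new numerical values. We also do not prove that $P_\Lambda\to P_\infty$, so II is a statement about finite $\Lambda$, however large.

Section 2 defines the primal problem, and section 3 constructs its dual. Section 4 derives the analytic properties of dual solutions, which section 5 uses to prove II. Section 6 proves III, and section 7 contains our conclusions. Two appendices collect the estimates.

## 2 Physical problem as a primal problem

### 2.1 Scattering of a single scalar

We consider one real scalar of unit mass with no bound states, in the normalization of [6]. The amplitude is $F(s,t)$, with $u=4-s-t$, and the quartic coupling is $\frac\pi4F(\frac43,\frac43)$. For even $\ell$ the partial waves are

$$
h_\ell(s)=\frac{\pi\beta}{4}\int_{-1}^{1}d\mu\,P_\ell(\mu)F(s^+,t),\qquad \beta=\sqrt{\frac{s-4}{s}},\qquad t=-\frac{(s-4)(1-\mu)}{2},\tag{2.1}
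$$

and $S_\ell=1+ih_\ell$. For all $\ell$ we impose

$$
|h_\ell(s)|^2\le2\,{\rm Im}\,h_\ell(s)\quad(4<s\le\Lambda),\qquad {\rm Im}\,h_\ell(s)\ge0\quad(s>\Lambda).\tag{2.2}
$$

By the ellipse of parameter $\eta$ we mean the closed filled ellipse with foci $\mu=\pm1$ and semi-major axis $\cosh\eta$. For $T>0$ let

$$
\cosh\eta_T(s)=1+\frac{2T}{s-4}.\tag{2.3}
$$

The ellipse $E_T(s)$ of parameter $\eta_T$ has its right end at $t=T$. As $s$ grows it fills the parabola $\Pi_T=\{|t|+{\rm Re}\,t\le2T\}$. We call $E(s)=E_4(s)$ the large ellipse. The small ellipse $e(s)$ has parameter $\eta_4/2$.

### 2.2 Mandelstam and axiomatic amplitudes

Given densities $\phi,\psi$ on $x>4$, with Cauchy transforms $\Phi(s)=\frac1\pi\int_4^\infty\frac{\phi(x)dx}{x-s}$ and $\Psi(s)$, define

$$
F_\phi=\Phi(s)+\Phi(t)+\Phi(u),\qquad F_{\phi\psi}=\Phi(s)\Psi(t)+\text{5 permutations}.\tag{2.4}
$$

The basis of [6] is $\phi_n=\sin n\varphi$, with $x=4/\cos^2\frac\varphi2$. The **Mandelstam ansatz** $\mathcal M$ consists of the finite real combinations of the constant, the $F_{\phi_n}$ and the $F_{\phi_n\phi_m}$. For $\Lambda=\infty$, unitarity at $s\to\infty$ forces the constant to vanish, so in that case we omit it.

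The class $\mathcal A$ of **axiomatic amplitudes** is defined by three properties. We write $F(s^\pm,t)=D(s,t)\pm iA(s,t)$.

**(A1)** $F$ is holomorphic for $|t|<4$ and $s$ in the plane cut along $s\ge4$ and $u\ge4$, and it is continuous up to the cuts. Near the symmetric point it is crossing symmetric, and real for real arguments. It obeys

$$
F(s,t)=g(t)+\frac1\pi\int_4^\infty\frac{dx}{x^2}A(x,t)\left[\frac{s^2}{x-s}+\frac{u^2}{x-u}\right],\qquad\int_4^\infty\frac{dx}{x^3}|A(x,t)|<\infty.\tag{2.5}
$$

**(A2)** For $s>4$, $A$ continues to an even holomorphic function of $\mu$ in the interior of $E(s)$.

**(A3)** For some $\delta>0$ and all $4<s\le\Lambda$, the functions $F(s^\pm,t)$ continue to even, uniformly bounded holomorphic functions of $\mu$ inside the ellipse of parameter $\eta_4/2+\delta$.

The analyticity in (A1) and (A2) and the number of subtractions were established in [13, 14]. Together with unitarity they give analyticity in the interior of $e(s)$. Property (A3) asks for an arbitrarily small margin beyond this. For pions, analyticity beyond $e(s)$ follows from the second paper in [13], where the ellipse for $A$ is strictly larger than $E(s)$. Continuity and uniform boundedness are regularity assumptions that we add. No double spectral density is assumed to exist.

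We have $\mathcal M\subset\mathcal A$, with (A3) following from (A.2) and (A.5). If (2.2) holds, the Legendre series of $A$ has non-negative coefficients, so

$$
|A(s,t)|\le A(s,T)\qquad\text{for }t\in E_T(s),\ T<4.\tag{2.6}
$$

By Vitali's theorem, the continuations in (A2) and (A3) are then continuous in $s$.

### 2.3 Primal problem

Let $\mathcal F_P$ be any finite real combination of values and derivatives of $F$ at real points of the triangle $s,t,u<4$. The primal problem is

$$
P_\Lambda=\sup\{\mathcal F_P(F):\ F\in\mathcal M\text{ obeys (2.2)}\}.\tag{2.7}
$$

This number is finite, as shown in appendix B. Since each element of $\mathcal M$ has finitely many coefficients, $P_\infty$ is the limit of the regularized suprema over $\mathcal M$ as $M_{\rm reg}\to\infty$.

## 3 Unregularized primal problem and its dual

### 3.1 A strictly unitary amplitude

We measure an amplitude by the size of its partial waves. Define the positive, bounded weights

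$$
q_\ell(s)=\frac12\int_{-1}^1d\mu\,P_\ell(\mu)\Phi_1(t),\qquad\omega_\ell(s)=\frac{\beta^2}{\sqrt s}\big(\delta_{\ell0}+q_\ell(s)\big),\tag{3.1}
$$

and the norm

$$
\|h\|=\sup_{\ell,\ s\le\Lambda}\frac{|{\rm Re}\,h_\ell(s)|}{\sqrt{\omega_\ell(s)}}+\sup_{\ell,\ s}\frac{|{\rm Im}\,h_\ell(s)|}{\omega_\ell(s)}.\tag{3.2}
$$

Let $\mathcal B$ be the Banach space of continuous families $h_\ell(s)$ of finite norm, where the real part is recorded only for $s\le\Lambda$. Let $\mathcal U\subset\mathcal B$ be the convex set defined by (2.2).

Suppose that $\phi$ and $\psi$ vanish at $\varphi=0,\pi$ and are Lipschitz in $\varphi$, with constants $L_\phi$ and $L_\psi$. Appendix A shows that

$$
\|h[F_\phi]\|\le CL_\phi,\qquad\|h[F_{\phi\psi}]\|\le CL_\phi L_\psi.\tag{3.3}
$$

For finite $\Lambda$ the constant also has finite norm, so $\mathcal M$ maps into $\mathcal B$.

Since $\phi_1(s)=4\beta/\sqrt s$, the amplitude $F_*=\epsilon\,(F_{\phi_1}+\frac14F_{\phi_1\phi_1})$ has ${\rm Im}\,h_\ell=2\pi\epsilon\,\omega_\ell$. Any $h$ within distance $\epsilon$ of $h_*=h[F_*]$ therefore has ${\rm Im}\,h_\ell\ge\epsilon\,\omega_\ell$, and $|h_\ell|^2\le C\epsilon^2\omega_\ell$ for $s\le\Lambda$. For small $\epsilon$, then, $h_*$ is an interior point of $\mathcal U$.

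### 3.2 The dual problem

Write

$$
\langle k,h\rangle=\sum_\ell\int_4^\infty ds\,\big({\rm Im}\,k_\ell\,{\rm Re}\,h_\ell-{\rm Re}\,k_\ell\,{\rm Im}\,h_\ell\big).\tag{3.4}
$$

The dual problem is

$$
\begin{aligned}
\min_{k_\ell(s)}\ &\Big\{\mathcal F_D=\sum_\ell\int_4^\Lambda ds\,\big(|k_\ell|-{\rm Re}\,k_\ell\big)\Big\}\\
\text{s.t. }&\text{(a)}\ \ \sum_\ell\int_4^\infty ds\,\big(|{\rm Re}\,k_\ell|\,\omega_\ell+|{\rm Im}\,k_\ell|\sqrt{\omega_\ell}\big)<\infty,\\
&\text{(b)}\ \ \mathcal F_P(F)=\langle k,h[F]\rangle\ \text{ for all }F\in\mathcal M,\\
&\text{(c)}\ \ k_\ell(s)\text{ is real and non-negative for }s>\Lambda.
\end{aligned}\tag{3.5}
$$

The objective is that of [6] without the regulator term. Condition (b), evaluated on the basis, is the set of equations called $\Theta_n=0$ there.

If $h$ obeys (2.2), then

$$
\mathcal F_D-\langle k,h\rangle=\frac12\sum_\ell\int_4^\Lambda ds\,|k_\ell|\left(\Big|S_\ell-\frac{k_\ell}{|k_\ell|}\Big|^2+1-|S_\ell|^2\right)+\sum_\ell\int_\Lambda^\infty ds\,k_\ell\,{\rm Im}\,h_\ell\ \ge0.\tag{3.6}
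$$

Hence every feasible $k$ gives $P_\Lambda\le\mathcal F_D$.

The infeasibility argument of [6] does not apply to (3.5). It assumes that $\sum_\ell k_\ell P_\ell$ defines a function on the physical region, whose Cauchy transform is then regular at $t_0$. Condition (a) lets ${\rm Re}\,k_\ell$ grow exponentially with $\ell$, at no cost if it is positive. The Cauchy transform is then defined only outside $E(s)$, which contains $t_0$. The solutions of [7] have this kind of growth.

### 3.3 Closing the duality gap

Let $p$ be the Minkowski functional of $\mathcal U-h_*$. It is continuous because $h_*$ is interior. If $F\in\mathcal M$ and $c>p(h[F])$, then $F_*+F/c$ obeys (2.2). Therefore

$$
\mathcal F_P(F)\le\big(P_\Lambda-\mathcal F_P(F_*)\big)\,p(h[F]).
$$

The Hahn–Banach theorem now gives a continuous linear functional $L$ on $\mathcal B$ such that

$$
L(h[F])=\mathcal F_P(F)\ \text{ on }\mathcal M,\qquad L\le P_\Lambda\ \text{ on }\mathcal U.\tag{3.7}
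$$

By (3.3), the first identity extends to all densities that are smooth, odd and periodic in $\varphi$, since their sine coefficients decay rapidly.

We must still replace $L$ by an integral, because it could have parts concentrated at infinite spin, at infinite energy or at threshold. Consider the locally compact set formed by the half-lines $s>4$, one for each $\ell$, together with the single point $(\ell,s)=(0,4)$. Let $\mathcal B_0\subset\mathcal B$ consist of the $h$ for which ${\rm Re}\,h/\sqrt\omega$ and ${\rm Im}\,h/\omega$ are continuous on this set and vanish at infinity. Call their values at the added point $\lambda_R(h)$ and $\lambda_I(h)$. The Riesz representation theorem gives

$$
L(h)=\langle k,h\rangle+c_R\lambda_R(h)+c_I\lambda_I(h),\qquad h\in\mathcal B_0,\tag{3.8}
$$

where for now the $k_\ell(s)ds$ are measures obeying (a).

By appendix A, $\mathcal B_0$ contains the partial waves of $F_\phi$ and $F_{\phi\psi}$ for smooth densities of compact support in $(4,\infty)$. It also contains those of $F_{\chi\phi_1}$, where $\chi$ is smooth, equals one near $x=4$ and vanishes for large $x$.

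Take any densities as in (3.3) and cut them off smoothly within a distance $1/j$ of $\varphi=0,\pi$. The Lipschitz constants stay bounded and the Cauchy transforms converge uniformly as $j\to\infty$. The partial waves are thus bounded in norm and converge pointwise, and each cut-off amplitude has $\lambda_I=0$. Dominated convergence in (3.8) gives

$$
\mathcal F_P(F)=\langle k,h[F]\rangle+c_R\lambda_R(h[F]).\tag{3.9}
$$

For $F_{\chi\phi_1}$ both (3.8) and (3.9) apply, and $\lambda_I\ne0$. Hence $c_I=0$.

Next, for real $c$, take the pure S-wave $h_0=\chi\,(c\sqrt{\omega_0}+ic^2\omega_0)$ with $0\le\chi\le1$. It lies in $\mathcal U$ once the support of $\chi$ is close enough to threshold. Shrinking that support gives $c\,c_R\le P_\Lambda$ for every $c$, so $c_R=0$.

Equation (3.9) is now condition (b). The constant amplitude, present for finite $\Lambda$, lies in $\mathcal B_0$ and is covered by (3.8). Section 4.2 shows, using only (a) and (b), that the measures $k_\ell\,ds$ are absolutely continuous.

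Finally, $\langle k,h\rangle\le P_\Lambda$ for all compactly supported $h\in\mathcal U$. Taking ${\rm Im}\,h_\ell$ large above $\Lambda$ gives (c). Letting $S_\ell$ approximate $k_\ell/|k_\ell|$ on growing compact sets below $\Lambda$ gives $\mathcal F_D\le P_\Lambda$. Together with (3.6) this proves result I:

$$
\min_k\mathcal F_D=P_\Lambda,\qquad4<\Lambda\le\infty.\tag{3.10}
$$

## 4 Analytic properties of the dual amplitude

### 4.1 The dual constraints as functional equations

Throughout this section $k$ is any solution of (a) and (b), with ${\rm Im}\,k_\ell=0$ above $\Lambda$. We use the variables

$$
(v_1,v_2,v_3)=\tfrac18(3s-4,\ 3t-4,\ 3u-4),\qquad v=v_1,\qquad\zeta=\frac{v_2-v_3}{v}=\frac{v-1}{v}\mu.\tag{4.1}
$$

The $v_i$ add up to zero, the symmetric point is the origin, and the threshold is $v=1$. In sections 4–6 the spectral variables $x,y$ are measured in the same units, and $z=-x-y$.

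In the $\zeta$ plane, $E(v)$ has semi-axes $1+2/v$ and $\sqrt{6v+3}/v$. It shrinks strictly towards $[-1,1]$ as $v$ grows, and so does $E_5(v)$.

Define a functional of the angle by

$$
\langle w(v),H\rangle\,dv=\frac{\pi\beta}4\,ds\sum_\ell{\rm Im}\,k_\ell(s)\int_{-1}^1d\mu\,P_\ell(\mu)H(\zeta),\tag{4.2}
$$

and define $\alpha(v)$ in the same way with ${\rm Re}\,k_\ell$. By (a), (A.3) and (A.6), $w(v)$ is *carried* by $e(v)$. This means that $|\langle w(v),H\rangle|$ is bounded by the supremum of $|H|$ on any slightly larger ellipse in which $H$ is holomorphic, with a constant that is locally integrable on $v\ge1$. Likewise $\alpha(v)$ is carried by $E(v)$, locally on $v>1$.

Condition (b) reads

$$
\nu(F)\equiv\int dv\,\langle w(v),D(v)\rangle-\mathcal F_P(F)=\int dv\,\langle\alpha(v),A(v)\rangle.\tag{4.3}
$$

Introduce the kernels

$$
\kappa_y=\frac1{y-v_2}+\frac1{y-v_3},\qquad\mathcal K_{xy}=\sum_{i\ne j}\frac1{(x-v_i)(y-v_j)}=\frac{\kappa_y}{x-v}+\frac{\kappa_x}{y-v}+\frac{\kappa_x+\kappa_y}{x+y+v}.\tag{4.4}
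$$

Our counterpart of the dual amplitude of [6] is $K(x,y)=\pi\langle\alpha(x),\kappa_y\rangle$. It is holomorphic for $y$ outside $E(x)$, drawn in the $v_2$ plane, and it vanishes at $y=\infty$.

As shown in section 3.3, (4.3) extends to smooth densities of compact support. This gives, in the sense of distributions on $x,y>1$,

$$
K(x,y)+K(y,x)=\Xi(x,y)\equiv\nu(\mathcal K_{xy}),\qquad K(x,y)+K(x,z)=0,\tag{4.5}
$$

$$
\pi\langle\alpha(x),1\rangle=\nu\Big(\sum_i\frac1{x-v_i}\Big).\tag{4.6}
$$

Principal values are understood inside $\nu$. The second equation in (4.5) follows directly from the definition of $K$. For finite $\Lambda$ we also have $\nu(1)=0$.

Our main tool is the **cross theorem** of Bernstein, Siciak and Zahariuta [15]. Let $\Omega_1,\Omega_2$ be plane domains, and let each $I_j\subset\Omega_j$ be an interval or an open set. Suppose that a function on $(I_1\times\Omega_2)\cup(\Omega_1\times I_2)$ is holomorphic in each variable whenever the other lies in its $I_j$. Then it extends holomorphically, with the same supremum, to $\{\theta_1+\theta_2<1\}$. Here $\theta_j$ vanishes on $\bar I_j$, equals one on $\partial\Omega_j$, and is harmonic in between. In particular, the function extends to a neighborhood of $(\bar I_1\cap\Omega_1)\times\Omega_2$.

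The extension statement also holds if the function is only a distribution along an interval $I_j$, with $\Omega_j$ simply connected. A few primitives in that variable, normalized to integrate to zero against a fixed test function, make it continuous and preserve holomorphic dependence. One differentiates back at the end.

### 4.2 Analyticity in the energy

By (A.4), $\int dv\,|\langle w(v),\kappa_y\rangle|$ converges locally uniformly for ${\rm Re}\,y>-\frac18$, which corresponds to $t>1$. Set

$$
b(x,y)=K(x,y)-{\rm PV}\!\int dv\,\frac{\langle w(v),\kappa_y\rangle}{x-v}.
$$

This is a distribution in $x>1$ that depends holomorphically on ${\rm Re}\,y>1$. By (4.4) and (4.5), $b(x,y)+b(y,x)$ is holomorphic for ${\rm Re}\,x,{\rm Re}\,y>1$. So $b$ is also a distribution in $y$ that depends holomorphically on $x$. By the cross theorem, $b$ is real analytic for $x,y>1$.

Fix $x_0>1$ and an interval $J$ around it such that $e(v)\subset E(x_0)$ for $v\in J$. Consider the functional of $\zeta$

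$$
\gamma(x)=\alpha(x)-\frac1\pi\,{\rm PV}\!\int_Jdv\,\frac{w(v)}{x-v}.\tag{4.7}
$$

Denote by a hat the value of a functional on $(Z-\zeta)^{-1}$. Then $\langle w(v),\kappa_y\rangle=\frac4v\hat w(v,1+\frac{2y}v)$, and so

$$
\frac{4\pi}x\hat\gamma\Big(x,1+\frac{2y}x\Big)-b(x,y)=\int_J\frac{dv}{x-v}\Big[\frac4v\hat w\Big(v,1+\frac{2y}v\Big)-\frac4x\hat w\Big(v,1+\frac{2y}x\Big)\Big]+\int_{v\notin J}dv\,\frac{\langle w(v),\kappa_y\rangle}{x-v}.
$$

The bracket vanishes at $x=v$, so the right side is analytic for $x$ near $x_0$ and $y$ large. Hence $\hat\gamma(x,Z)$ is analytic near $(x_0,Z)$ for large real $Z$. For real $x$ near $x_0$ it is also holomorphic in $Z$ outside a small neighborhood of $E(x_0)$. A second use of the cross theorem gives:

$$
\gamma(x)\text{ is holomorphic near }x_0,\text{ as a functional carried by any prescribed neighborhood of }E(x_0).\tag{4.8}
$$

Now

$$
\alpha(x)+iw(x)=\gamma(x)+\frac1\pi\int_J\frac{w(v)\,dv}{x-i0-v}.
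$$

Applying this to $P_\ell(\zeta x/(x-1))$ shows that $k_\ell$ is locally the boundary value of a function holomorphic below the real axis. The theorems of F. and M. Riesz [16] state that a measure with this property is absolutely continuous, and that it vanishes identically if it vanishes on a set of positive measure. This completes the proof of (3.10). It also gives, for each $\ell$, the alternative

$$
\text{either }k_\ell\equiv0,\quad\text{or }k_\ell(s)\ne0\text{ for almost every }s>4.\tag{4.9}
$$

### 4.3 The dual amplitude at high energy

From here to the end of section 5, $\Lambda$ is finite. We show that at high energy $\alpha(x)$ probes only a bounded range of momentum transfer.

The functional $\nu$ now involves only a bounded set $|v_i|\le R_0$. So $\Xi$ is a convergent power series in $1/x$ and $1/y$ for $|x|,|y|>R_0$. Since $(x-v_i)+(y-v_j)+(z-v_k)=0$ for distinct $i,j,k$, it obeys

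$$
\Xi(x,y)+\Xi(y,z)+\Xi(z,x)=0.\tag{4.10}
$$

From (a), (A.3) and (A.6) we also have

$$
\int_2^\infty\frac{dx}{x^2}\,\sup\{|K(x,y)|:\ {\rm dist}(y,E_5(x))\ge1\}<\infty.\tag{4.11}
$$

**A Laurent expansion.** For large $X$, the sector $\Sigma=\{|y|>X,\ |\arg y|<0.9\pi\}$ stays far from $\Pi_5$. Thus $K$ is holomorphic in $y\in\Sigma$ for real $x>X$. By (4.5), it is also holomorphic in $x\in\Sigma$ for real $y>X$. In this geometry $\theta(y)\to|\arg y|/(0.9\pi)$ at infinity. The cross theorem therefore extends $K$ to all large $x,y$ with $|\arg x|+|\arg y|<0.8\pi$.

Put $y=rx$, with $r$ in a small disk $\Delta$ around $e^{2\pi i/3}$. Start from large positive $x$ and rotate it clockwise. When $y$ reaches the positive axis, (4.5) gives

$$
K(x,y)=\Xi(x,y)+K(y,z).
$$

The right side can be continued through the next third of a turn. After three such steps we return to $K(x,y)$ plus the sum in (4.10), which vanishes. The continuation is thus single valued, and

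$$
K(x,rx)=\sum_nf_n(r)\,x^{-n},\qquad|f_n(r)|\le C^n\quad(n\ge1,\ r\in\Delta).\tag{4.12}
$$

Only finitely many negative $n$ occur. Indeed, by (4.11) and (4.5) the average $\int_1^2K(cx,cy)\,dc$ is polynomially bounded on the cross. After division by a power of $xy$, the cross theorem gives the same bound on the extension. Averaging multiplies each $f_n$ by a nonzero number.

**The coefficients are rational.** By (4.11), the Mellin transform

$$
M(\sigma,r)=\int_X^\infty dx\,x^{-\sigma-1}K(x,rx)
$$

is holomorphic for ${\rm Re}\,\sigma>1$ and $1+2r$ outside $E_5(X)$, drawn in the $\zeta$ plane. For $r\in\Delta$ it equals $\sum_nf_n(r)X^{-\sigma-n}/(\sigma+n)$, so $\sin(\pi\sigma)M$ is entire in $\sigma$.

Hartogs' theorem [15] states that a function holomorphic on a product of domains, and entire in the first variable when the second lies in an open subset, extends holomorphically to all values of the first variable. Taking residues in $\sigma$ and letting $X\to\infty$, we find that $f_n$ is holomorphic outside $[-1,0]$ and vanishes at infinity.

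Equations (4.5) become

$$
f_n(r)+r^{-n}f_n(1/r)=\Xi_n(r),\qquad f_n(-1-r)=-f_n(r).\tag{4.13}
$$

Here $\Xi_n$ is the coefficient of $x^{-n}$ in $\Xi(x,rx)$. It is a polynomial in $1/r$ of degree less than $n$, and it vanishes for $n\le1$.

The first equation continues $f_n$ across $(-1,0)$ and bounds the order of its pole at $0$ by $n$. The second gives the same bound at $-1$. Hence $f_n=0$ for $n\le0$. For $n\ge1$,

$$
f_n(r)=\frac{p_n(r)}{r^n(1+r)^n},\qquad\deg p_n\le2n.
$$

A polynomial of degree $2n$ bounded by $C^n$ on $\Delta$ is bounded by $C_1^n\max(1,|r|)^{2n}$ everywhere. Also, the second largest of $|x|,|y|,|z|$ is at least half the largest. It follows that

$$
|x^{-n}f_n(y/x)|\le\left(\frac{2C_1}{\min(|x|,|y|,|z|)}\right)^n.
$$

So, for some $R>R_0$, the series (4.12) converges uniformly on $|x|,|y|,|z|>R$, and (4.5) holds throughout that region.

**Decay.** At fixed large real $y$ and $x\to\infty$,

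$$
K(y,x)=\pi\langle\alpha(y),1\rangle\Big(\frac2x-\frac y{x^2}\Big)+O(x^{-3}),\qquad\mathcal K_{xy}=\sum_j\frac1{y-v_j}\Big(\frac2x-\frac{v_j}{x^2}\Big)+O(x^{-3}).
$$

Equations (4.5) and (4.6) then give $K(x,y)=3\nu(1)/x^2+O(x^{-3})=O(x^{-3})$.

Let $\mathcal C=\Pi_4\cap\{|v_2|\le R\}$, and let $\Gamma$ be any contour around $\mathcal C$ inside $|y|<3R$. For large real $x$, $K$ is holomorphic in $y$ on $\{|y|<3R\}\setminus\mathcal C$. For $R<|y|<3R$, it is holomorphic in $1/x$ near zero. The cross theorem in the variables $(1/x,y)$ gives

$$
x^3K(x,y)\text{ is holomorphic near }\{x=\infty\}\times\Gamma.\tag{4.14}
$$

Finally, let $H$ be even under $v_2\leftrightarrow v_3$ and holomorphic near $E(x)$ and inside $\Gamma$. Cauchy's formula represents $2H$ as a contour integral of $\kappa_yH(v_2=y)$. After applying $\alpha(x)$, the contour contracts to $\Gamma$ and its image under $y\to z$, which contribute equally. Thus, for large $x$,

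$$
\pi\langle\alpha(x),H\rangle=\oint_\Gamma\frac{dy}{2\pi i}\,K(x,y)\,H(v_2=y).\tag{4.15}
$$

## 5 Dual bounds for axiomatic amplitudes

### 5.1 Rescaled amplitudes

Let $F\in\mathcal A$ obey (2.2), and let $k$ be dual feasible with $\mathcal F_D<\infty$. For $0<\tau<1$ set $F_\tau(v,\zeta)=F(\tau v,\zeta)$. This amplitude is crossing symmetric and has its threshold at $v=1/\tau$. Its failure to satisfy (4.3) is

$$
m(\tau)=\int dv\,\langle w(v),D(\tau v)\rangle-\int dv\,\langle\alpha(v),A(\tau v)\rangle-\mathcal F_P(F_\tau),\tag{5.1}
$$

where $A=0$ and $D=F$ below threshold.

The second integrand is well defined because $E(v)$ lies in the interior of $E(\tau v)$. Its integral converges by (4.14), (4.15), (2.5) and (2.6).

For the first integrand we need the following fact:

$$
\text{if }\zeta\in e(v),\text{ then either }\zeta\in e(\tau v),\text{ or the point }(\tau v,\zeta)\text{ has }|t|<4\text{ or }|u|<4.\tag{5.2}
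$$

To prove it, write $\zeta=\zeta_1+i\zeta_2$, with $\zeta_1\ge0$ by symmetry. The condition $\zeta\in e(v)$ is

$$
1-\frac1{2v}-\frac1{2v^2}-\frac{2v+1}3\zeta_2^2-\zeta_1^2\ge0.
$$

The left side is concave in $v>0$, so the inequality holds on an interval whose left end is some $v_-\ge1$. At $v=v_-$ the left side vanishes and has non-negative derivative. This gives

$$
v^2\zeta_2^2\le\frac34+\frac3{2v}\le\frac94,\qquad\Big(v+\frac12\Big)\Big(v-\frac52\Big)\le v^2\zeta_1^2\le v^2.
$$

Hence $|v\zeta_1-v+1|\le\frac32$, and $|t|=\frac43|v\zeta-v+1|\le2\sqrt2$. The region $|t|<4$ is convex and contains the symmetric point, so it also contains $(v,\zeta)$ for all $0<v<v_-$. This proves (5.2).

By (A1), crossing and (A3), $D(\tau v,\zeta)$ and $A(\tau v,\zeta)$ are therefore holomorphic near $e(v)$. The crossed cuts are not met, because $|\zeta_1|<1$ implies ${\rm Re}\,v_2,{\rm Re}\,v_3<0$.

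### 5.2 The sum rule at small $\tau$

Take $\tau<1/(10R)$, small enough that (4.15) applies for all $x\ge1/\tau$. Write $G(x,y)$ for $F_\tau$ at $v_1=x$, $v_2=y$, and $A_G$ for its absorptive part. Then $G$ is holomorphic for $|x|,|y|,|z|<10R$. We evaluate in two ways the integral

$$
\mathcal T[KG]=\oint_{|y|=2R}\frac{dy}{2\pi i}\oint_{|x|=6R}\frac{dx}{2\pi i}\,K(x,y)\,G(x,y).
$$

First we insert the dispersion relation (2.5) at fixed $y$. The subtraction terms drop out because $K=O(x^{-3})$. The $x$ integral gives

$$
\frac1\pi\int_{1/\tau}^\infty dx\,A_G(x,y)\,\big[K(x,y)-K(z,y)\big].
$$

By (4.5) and (4.10), $K(z,y)=-K(x,y)-\Xi(x,z)$. The product $A_G(x,y)\,\Xi(x,-x-y)$ is holomorphic in $|y|\le2R$ and does not contribute. Using (4.15), we obtain

$$
\mathcal T[KG]=2\int dx\,\langle\alpha(x),A_G(x)\rangle.\tag{5.3}
$$

Second, we expand $G=\sum_mG_m$ in homogeneous crossing symmetric polynomials and use (4.12). Only terms of total degree $-2$ survive, so

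$$
\mathcal T[KG]=\sum_n{\rm Res}_0\,g_n,\qquad g_n(r)=f_n(r)\,G_{n-2}(1,r).
$$

Crossing and (4.13) imply

$$
g_n(-1-r)=-g_n(r),\qquad g_n(r)+r^{-2}g_n(1/r)=\Xi_n(r)\,G_{n-2}(1,r).
$$

By the first relation, the residues of $g_n$ at $0$ and $-1$ are equal. Integrating the second over a large circle then gives $3\,{\rm Res}_0\,g_n={\rm Res}_0(\Xi_nG_{n-2})$. Summing over $n$,

$$
3\,\mathcal T[KG]=\mathcal T[\Xi G]=6\,\nu(G).\tag{5.4}
$$

The last step is Cauchy's formula applied to the six terms of $\mathcal K_{xy}$. Comparing (5.3) with (5.4), we find that $m(\tau)=0$ for small $\tau$.

### 5.3 Analyticity in $\tau$

Fix $0<\tau_0<1$. The term $\mathcal F_P(F_\tau)$ is analytic in $\tau$. We show that the non-analytic parts of the other two terms in (5.1) cancel near $\tau_0$.

Take a point $v_*$ in the compact support of $w$. By (5.2), there are an interval $J'$ around $\tau_0v_*$ and a convex neighborhood $\mathcal N$ of $e(v_*)$ on whose product $D$ and $A$ are bounded, continuous, and holomorphic in $\zeta$. Define

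$$
\tilde D(v,\zeta)=D(v,\zeta)-\frac1\pi\,{\rm PV}\!\int_{J'}dx\,\frac{A(x,\zeta)}{x-v}.\tag{5.5}
$$

For $\zeta$ near the focus $1-1/v_*$ we are in the region $|t|<4$. There $F$ is holomorphic in $v$ off the cut, and (5.5) removes its jump. So $\tilde D$ is holomorphic in $v$ near $\tau_0v_*$ for these $\zeta$. By the cross theorem, it is holomorphic near all of $\{\tau_0v_*\}\times\mathcal N$.

By compactness, we can split the support of $w$ into finitely many intervals $J_j$, each with such data $J'_j,\mathcal N_j,\tilde D_j$. We choose them so small that $\tau_0\bar J_j$ lies in the interior of $J'_j$, the ellipses $e(v)$ with $v\in J_j$ lie in a compact subset of $\mathcal N_j$, and $\int_{J_j}dv\,\langle w(v),\tilde D_j(\tau v)\rangle$ is analytic near $\tau_0$.

Insert (5.5) in (5.1) and exchange the integrals. Up to terms analytic in $\tau$, this gives

$$
m(\tau)=-\frac1\tau\int_1^\infty dx\,\Big\langle\alpha(x/\tau)-\sum_{j:\ x\in J'_j}\frac1\pi\,{\rm PV}\!\int_{J_j}\frac{w(v)\,dv}{x/\tau-v},\ A(x)\Big\rangle.\tag{5.6}
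$$

The exchange is valid as an identity of distributions in $\tau$, because the terms involved are multiplicative convolutions with compactly supported factors.

Consider $x$ near some $x_1\ge1$, and put $x_0=x_1/\tau_0>1$. The sum in (5.6) includes every $J_j$ whose closure contains $x_0$. The functional in (5.6) is therefore $\gamma(x/\tau)$ of (4.7), minus Cauchy integrals over sets that stay away from $x_0$.

These Cauchy integrals are holomorphic in $\tau$, and they are carried by compact subsets of the corresponding $\mathcal N_j$, where $A$ is bounded. By (4.8), $\gamma(x/\tau)$ is holomorphic in $\tau$ and carried by a small neighborhood of $E(x_0)$. This neighborhood lies in $E_T(x)$ for some $T<4$, where (2.6) bounds $A$. By compactness, any bounded range of $x$ contributes an analytic function to (5.6).

For the remaining range $x>X$ the sum over $j$ is empty. Since $\Pi_4$ is convex and has the origin in its interior, we can take $\Gamma$ so close to $\mathcal C$ that $\tau_0\Gamma\subset E_T(x)$ for some $T<4$ and all $x>X$. By (4.15), this range contributes

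$$
-\frac1{\pi\tau^2}\int_X^\infty dx\oint_{\tau_0\Gamma}\frac{dy}{2\pi i}\,K\Big(\frac x\tau,\frac y\tau\Big)A(x;v_2=y).
$$

By (4.14) the integrand is holomorphic in $\tau$ and bounded by $Cx^{-3}A(x;t=T)$, which is integrable. So this contribution is analytic too.

Thus $m$ agrees almost everywhere with an analytic function on $(0,1)$. By section 5.2, $m(\tau)=0$ for almost every $\tau<1$.

### 5.4 The limit $\tau\to1$

The partial waves $h^\tau_\ell$ of $F_\tau$ have ${\rm Im}\,h^\tau_\ell\ge0$. Indeed, in terms of the angle $\mu$ at energy $v$, $A(\tau v)$ is a positive combination of the $P_\ell(c\mu)$, with $c=\tau(v-1)/(\tau v-1)>1$. Now

$$
P_\ell(c\mu)=\sum_n\frac{(c-1)^n}{n!}\,\mu^nP_\ell^{(n)}(\mu),
$$

and both differentiation and multiplication by $\mu$ preserve the positivity of Legendre coefficients.

Let $\tau\to1$ along a sequence on which $m(\tau)=0$. By (A1) and (A3), $D(\tau v)\to D(v)$ and $A(\tau v)\to A(v)$ uniformly on the ellipses of parameter $\eta_4/2+\delta/2$, for $s\le\Lambda$. The first term of (5.1) therefore converges, and the ${\rm Im}\,h^\tau_\ell$ are uniformly bounded for $s\le\Lambda$. At all energies they converge pointwise to ${\rm Im}\,h_\ell$.

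The second integral in (5.1) is $\sum_\ell\int ds\,{\rm Re}\,k_\ell\,{\rm Im}\,h^\tau_\ell$. We apply Fatou's lemma to the positive part of ${\rm Re}\,k_\ell$. The negative part is supported in $s\le\Lambda$ and is bounded by $\frac12(|k_\ell|-{\rm Re}\,k_\ell)$, so dominated convergence applies to it. Using (3.6), we conclude that

$$
\mathcal F_P(F)\le\langle k,h[F]\rangle\le\mathcal F_D.\tag{5.7}
$$

Choosing the optimal $k$ and recalling that $\mathcal M\subset\mathcal A$, we obtain result II. Under the constraints (2.2),

$$
\boxed{\ \sup_{F\in\mathcal A}\mathcal F_P=\sup_{F\in\mathcal M}\mathcal F_P=\min_k\mathcal F_D\qquad\text{for every }4<\Lambda<\infty.\ }\tag{5.8}
$$

Both allowed sets are convex and $\mathcal F_P$ is arbitrary. Hence, for any finite list of low energy coefficients, the regions allowed by $\mathcal A$ and by $\mathcal M$ have the same closure.

## 6 A few consequences

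In this section $\mathcal F_P=\pm F(s_0,t_0)$, and $v_i^0$ are the coordinates (4.1) of that point.

### 6.1 Saturation of unitarity

Let $\Lambda\le\infty$ and let $k$ be optimal. If $k_0$ vanished identically, (4.6) would read

$$
\int dv\,\langle w(v),\kappa_x\rangle=\pm\sum_i\frac1{x-v_i^0}.
$$

The left side is holomorphic for ${\rm Re}\,x>-\frac18$, while the right side has a pole at $\max_iv_i^0\ge0$. This is impossible, by the same comparison of singularities that was used in [6] to discuss feasibility. By (4.9), $k_0\ne0$ almost everywhere.

Along any maximizing sequence, the left side of (3.6) tends to zero. Therefore

$$
S_0(s)\to\frac{k_0(s)}{|k_0(s)|}\tag{6.1}
$$

in measure on every bounded part of $(4,\Lambda)$. The limit does not depend on the sequence and has modulus one. The same holds in every other wave whose $k_\ell$ is not identically zero.

The formula $S_\ell=k_\ell/|k_\ell|$ itself appears in [6, 7]. The new point is that a dual partial wave cannot vanish on only part of the energy range, which was the mechanism for unsaturation considered in [6].

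### 6.2 Strict improvement with the energy

Let $4<\Lambda<\Lambda'<\infty$ and suppose that $P_{\Lambda'}=P_\Lambda$. An optimal $k$ for $\Lambda$ is then also optimal for $\Lambda'$, and it has $k_0>0$ almost everywhere above $\Lambda$. By (6.1), along a maximizing sequence for $\Lambda'$ the limit of $h_0$ vanishes on $(\Lambda,\Lambda')$.

Appendix B shows that this limit is locally the boundary value of a holomorphic function throughout $(4,\Lambda')$. It therefore vanishes on the whole interval, which by (6.1) means ${\rm Im}\,k_0=0$. But the constraint $\nu(1)=0$ says that $\frac\pi2\int ds\,\beta\,{\rm Im}\,k_0=\pm1$. This contradiction gives

$$
P_{\Lambda'}<P_\Lambda,\tag{6.2}
$$

and completes result III.

The bounds of [7] use only the constraints (2.2) with $\Lambda=12$, so they cannot be stronger than $P_{12}$. By (5.8) and (6.2), an axiomatic amplitude that is unitary up to some $\Lambda>12$ obeys

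$$
\pm F\big(\tfrac43,\tfrac43\big)\le P_\Lambda<P_{12}.\tag{6.3}
$$

Both the upper and the lower bound on the quartic coupling are thus strictly improved. The improvement holds over every dual problem limited to $s\le12$, however well it is optimized.

## 7 Conclusions

We have shown that the dual of the 3+1 dimensional bootstrap needs no regulator and reproduces the primal supremum exactly. At every finite $\Lambda$, its solutions are valid for amplitudes with axiomatic analyticity, although they are defined using only the Mandelstam ansatz. The ansatz therefore loses nothing at finite $\Lambda$, and no dispersion relation derived from maximal analyticity can improve on $P_\Lambda$ under the same constraints.

At least part of the gap in the quartic coupling found in [7, 9] comes from the restriction $s\le12$. Maximal analyticity could still matter, but only if $\lim_{\Lambda\to\infty}P_\Lambda>P_\infty$. Our proof does not decide this, because section 4.3 uses the bounded support of ${\rm Im}\,k_\ell$. It also remains to evaluate $P_\Lambda$ numerically, to remove the margin $\delta$ in (A3), and to treat the $O(N)$ model.

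## Appendix A: Useful formulas

In both appendices we use the original Mandelstam units. We start from the standard formulas

$$
\int_{-1}^1\frac{P_\ell(\mu)\,d\mu}{x-t}=\frac{4\,Q_\ell(\cosh\eta_x)}{s-4},\qquad Q_\ell(\cosh\eta)=\int_\eta^\infty\frac{e^{-(\ell+1/2)\xi}\,d\xi}{\sqrt{2\cosh\xi-2\cosh\eta}}.\tag{A.1}
$$

They imply

$$
0<Q_\ell(\cosh\eta_x)\le e^{-\ell\eta_x}Q_0(\cosh\eta_x)=\tfrac12e^{-\ell\eta_x}\log\Big(1+\frac{s-4}x\Big).\tag{A.2}
$$

Since $\Phi_1(t)=4/(2+\sqrt{4-t})$, we have $0<q_\ell\le e^{-\ell\eta_4}q_0$ and $q_0\le8/\sqrt s$.

**Lower bound on the weights.** The second integrand in (A.1) is at least $e^{-\ell\xi}/(e^\xi-1)$. Restrict the integral to $\xi=\eta_{x'}$ with $x<x'<T$, and use $d\xi=\tanh(\xi/2)\,dx'/x'$. This gives

$$
\frac{Q_\ell(\cosh\eta_x)}{s-4}\ge\frac{\log(T/x)}{4(s-4+T)}\,e^{-\ell\eta_T}.
$$

Integrating against $\phi_1$, we find that for every $T>4$

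$$
q_\ell(s)\ge\frac{c_T}s\,e^{-\ell\eta_T},\qquad\text{where }0<\eta_T-\eta_4\le\log\frac T4.\tag{A.3}
$$

**The Cauchy kernel.** The representation $Q_\ell(Z)=2^{-\ell-1}\int_{-1}^1(1-\mu^2)^\ell(Z-\mu)^{-\ell-1}d\mu$ shows that $|Q_\ell(Z)|\le Q_\ell({\rm Re}\,Z)$ for ${\rm Re}\,Z>1$. Using $2\eta_T\ge\eta_{4T}$ and (A.3), we get, for ${\rm Re}\,x\ge T>1$,

$$
\beta\left|\int_{-1}^1\frac{P_\ell\,d\mu}{x-t}\right|\le C\beta\,\frac{\log s}s\,e^{-\ell\eta_T}\le C_T\sqrt{\omega_\ell}.\tag{A.4}
$$

**Proof of (3.3).** Normalize $L_\phi=L_\psi=1$, so that $|\phi|,|\psi|\le\frac\pi2\phi_1$. As a function of $z_s=(2-\sqrt{4-s})/(2+\sqrt{4-s})$, $\Phi$ is holomorphic in the unit disk and vanishes at $z_s=-1$. Its imaginary part on the circle is the odd extension of $\phi$.

By Privalov's theorem [16], harmonic conjugation is bounded on the Hölder class $C^{1/2}$. Hence $\Phi$ is bounded and $|\Phi(s^+)|\le Cs^{-1/4}$. The same theorem gives the uniform convergence used in section 3.3.

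For the term without an $s$-channel cut, we write

$$
\Phi(t)\Psi(u)=\frac1\pi\int_4^\infty dx\left[\frac{\phi(x)\Psi(4-s-x)}{x-t}+\frac{\psi(x)\Phi(4-s-x)}{x-u}\right].
$$

The positivity of $Q_\ell$ now gives, for both amplitudes in (2.4),

$$
|h_\ell|\le C\beta\,(s^{-1/4}\delta_{\ell0}+q_\ell),\qquad|{\rm Im}\,h_\ell|\le C\beta\,\phi_1(s)\,(\delta_{\ell0}+q_\ell).\tag{A.5}
$$

Since $q_\ell\le8/\sqrt s$, this proves (3.3).

**Membership in $\mathcal B_0$.** If the densities vanish for large $x$, (A.2) also gives $|h_\ell|\le C\beta\,s^{-1}\log s\;e^{-\ell\eta_4}$. Its geometric mean with (A.5) yields

$$
\frac{|h_\ell|}{\sqrt{\omega_\ell}}\le Cs^{-1/4}(\log s)^{1/2}e^{-\ell\eta_4/2}.
$$

This tends to zero at large $s$, at large $\ell$, and at threshold for $\ell\ge2$. For the amplitudes listed in section 3.3, both S-wave ratios are continuous at threshold.

For $F_\phi$, the imaginary part is a pure S-wave of bounded support. For $F_{\phi\psi}$ with densities of compact support in $(4,\infty)$, the ratio ${\rm Im}\,h_\ell/\omega_\ell$ has compact support in $s$. It decays in $\ell$ by (A.2) and (A.3), with $T$ chosen between $4$ and the supports.

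**Legendre coefficients.** If $H$ is holomorphic and $|H|\le1$ in the ellipse of parameter $\eta$, its Chebyshev coefficients are bounded by $2e^{-n\eta}$. Hence

$$
\left|\int_{-1}^1d\mu\,P_\ell H\right|\le\frac{4e^{-\ell\eta}}{1-e^{-\eta}}.\tag{A.6}
$$

## Appendix B: A priori bounds

Finiteness of the bounds is classical [2, 3]. We give a short proof valid for every $\Lambda>4$. For $2<T<4$ and $F\in\mathcal M$ obeying (2.2), set

$$
N_T=\big|F\big(\tfrac43,\tfrac43\big)\big|+\int_4^\infty\frac{dx}{x^3}A(x,T).
$$

We use (2.5) at fixed $t$, subtracted at $s=\frac43$, then crossing, and then (2.5) at $t=\frac43$. With (2.6), this gives

$$
|F(s,t)|\le CN_T/d\qquad\text{for }|t|<T,\ {\rm Re}\,t>-1,\ s\text{ bounded},\tag{B.1}
$$

where $d$ is the distance to the cuts.

The dispersive kernel of $F(0,T)-F(2-\frac T2,T)$ is at least $cx^{-3}$. By crossing,

$$
N_T\le\big|F\big(\tfrac43,\tfrac43\big)\big|+C\,\big|F(T,0)-F\big(T,2-\tfrac T2\big)\big|.\tag{B.2}
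$$

Finally, take $s$ in a compact subset of $(4,\Lambda)$ and $t$ in a small neighborhood of the physical segment. Unitarity and the Cauchy–Schwarz inequality, applied to the partial wave series, give

$$
|F(s^\pm,t)|^2\le CA(s,T).\tag{B.3}
$$

Suppose that $N_T\to\infty$ along a sequence. By (B.1), a subsequence of $F/N_T$ converges to a holomorphic function, and the boundary values converge as distributions. By (B.2) the limit is nonzero. By (B.3) its boundary values vanish on an interval for all small $t$, which is a contradiction. So $N_T$ is bounded for each $T$.

Every point of the triangle has one coordinate in $[\frac43,4)$. By crossing, (B.1) and Cauchy's estimates then show that $P_\Lambda<\infty$.

It also follows that any sequence obeying (2.2) has a subsequence that converges in the domain (B.1). By (B.3), its boundary values converge weakly in $L^2_{\rm loc}(4,\Lambda)$ to functions $D\pm iA$ that are holomorphic near the physical segment. The argument following (5.5) applies to these limits and gives, locally,

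$$
D+iA=\tilde D+\frac1\pi\int_{J'}\frac{A(x)\,dx}{x-v-i0},
$$

with $\tilde D$ holomorphic. Projecting on $\ell=0$ shows that the limit of $h_0$ is locally the boundary value of a function holomorphic above the real axis, as used in section 6.2.
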